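\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}
\makeatletter\let\c@equation\c@Thm\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf C}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\cE}{\mathsf{cE}}
\newcommand{\sE}{\mathsf{sE}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Lifting model structures to Dedekind cubical sets}
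\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A left-lifted model structure has explicit weak equivalences but
  inexplicit fibrations, while the model structures arising from
  cubical type theory have the opposite defect. We prove that the two
  constructions agree on \emph{Dedekind cubical sets}, the presheaves
  on cubes with diagonals and both connections. Thus the
  type-theoretic model structure on this category is Quillen
  equivalent, by triangulation, to the Kan--Quillen model structure.
  This settles a problem left open by Streicher--Weinberger and by
  Cavallo--Sattler. The same model structure is obtained from an
  interval which also has a reversal. We deduce these results from a
  comparison theorem valid over any Grothendieck topos and for a wide
  class of sites, whose proof needs no Reedy structure on the site.
\end{abstract}

\maketitle
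\tableofcontents

\section{Introduction}

Any two of the three classes of maps in a Quillen model structure
determine the third, and most ways of building a model structure
describe two classes and leave the remaining one to the axioms.
\emph{Left-lifting} is a typical case. Given a left adjoint
$V\colon\mathsf K\to\mathsf M$ into a model category, one declares a
map of $\mathsf K$ to be a cofibration or a weak equivalence when its
image under $V$ is one. The question of when this yields a model
structure is by now well understood. Following work of
Makkai--Rosick\'y~\cite{MR} and of~\cite{BHKKRS,HKRS}, it was proved by
Garner, K\k{e}dziorek and Riehl~\cite{GKR} that, for $\mathsf K$
locally presentable and $\mathsf M$ accessible, the only obstruction is
an ``acyclicity condition''. These results do not tell us what the
fibrations are: they are simply the maps which lift against every
acyclic cofibration.

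The semantics of homotopy type theory produces model structures in
which the missing information is of the other kind. In the cubical
model of Cohen, Coquand, Huber and M\"ortberg~\cite{CCHM} and its
variants, types are interpreted as maps of cubical sets with fillers
for open boxes. Sattler~\cite{Sat17}, building on~\cite{GS}, showed that
such maps are the fibrations of a model structure whose cofibrations
are the monomorphisms. Here it is the weak equivalences that are
unknown. Until they are identified, one cannot say whether a theorem
interpreted in the model is a theorem about ordinary homotopy types.

The answer depends on the category of cubes. Counterexamples due to
Buchholtz and Sattler show that the type-theoretic model structures on
cartesian and on De Morgan cubical sets have the wrong weak
equivalences; see~\cite{SatTalk} and the introduction of~\cite{ACCRS}.
Awodey, Cavallo, Coquand, Riehl and Sattler~\cite{ACCRS} repaired the
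cartesian case by strengthening the notion of fibration, and Cavallo and
Sattler~\cite{CS} obtained a positive answer for cartesian cubes with
one connection. There remains the category of \emph{Dedekind cubes}:
the posets $[1]^n$ with all monotone maps, or equally, the cartesian
cubes with both connections. Here simplicial sets form an essential
subtopos of cubical sets~\cite{KV,Sat18,SW}, so that model structures
are readily lifted along the triangulation functor~\cite{HR}. Streicher
and Weinberger~\cite{SW} asked whether the lifted weak equivalences are
the type-theoretic ones, and reformulated the question in terms of the
adjoints of triangulation. It is recorded as open in~\cite{CS,ACCRS},
and we know of no subsequent solution.

The aim of this paper is to answer it affirmatively
(Theorem~\ref{thm:main}). So the fibrations of the lifted model
structure are the maps which fill open boxes, and the type-theoretic
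model structure presents the homotopy theory of spaces. The same
argument matches up, over any Grothendieck topos, \emph{all} the
combinatorial model structures on simplicial and on cubical objects in
which the cofibrations are the monomorphisms and the interval is a
cylinder (Theorem~\ref{thm:general}). It also shows that an interval
with the full De Morgan structure of~\cite{CCHM} can give rise to the
classical homotopy theory, provided that it is taken in Dedekind cubical
sets (Corollary~\ref{cor:demorgan}).

Let us explain the difficulty and how it is overcome. The usual way of
comparing two homotopy theories of presheaves is to build every presheaf
from simple cells by induction over skeleta. In~\cite{ACCRS,CS} the
cells are quotients of standard objects by groups of automorphisms, and
in~\cite{CS} these are contracted using the connection. For Dedekind
cubes this method is unavailable, since the site does not even embed
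elegantly in a Reedy category~\cite{CS}, and one must deal with
arbitrary quotients of arbitrary subobjects of cubes.

We replace dimension by a different measure: the size of a finite poset
$P$ whose nerve has the given presheaf as a subquotient. Choose a
minimal element $p\in P$. A cube in $P$ either has $p$ as its least
vertex, or misses $p$ altogether. For cubes of the first kind,
contraction onto $p$ can be performed by \emph{precomposition}, and so
it respects any identifications that have been made between them. Cubes
of the second kind lie in a smaller poset. This suffices for an
induction.

We state the results and make some standard reductions in
Section~\ref{sec:comparison}, carry out the induction in
Section~\ref{sec:decompose}, and draw the conclusions in
Section~\ref{sec:identify}. We work in classical mathematics throughout.

\section{The comparison theorem}
\label{sec:comparison}

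\subsection{Background and statement of results}

We write $[n]$ for the poset $\{0<\dots<n\}$, and $\square$ for the
category of the posets $[1]^n$ and all monotone maps. The category of
presheaves on $\square$ is denoted by $\cSet$, and the presheaf
represented by $[1]$ is denoted by $I$. The \emph{triangulation} functor
$T\colon\cSet\to\sSet$ is the colimit-preserving extension of
$[1]^n\mapsto(\Delta^1)^n$.

\begin{Defn}
  Let $J$ be a presheaf on a small category, with two disjoint points
  $\delta_0,\delta_1\colon 1\to J$. An \emph{open box} is an inclusion
  \[
    (B\times\delta_k)\cup(A\times J)\longrightarrow B\times J,
  \]
  where $A\subseteq B$ are presheaves and $k\in\{0,1\}$. A
  \emph{$J$-fibration} is a map with the right lifting property against
  all open boxes.
\end{Defn}

\begin{Thm}[Sattler~\cite{Sat17}]
  \label{thm:sattler}
  Suppose that $J$ is an internal bounded distributive lattice with
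  bottom $\delta_0$ and top $\delta_1$, and that $(-)^J$ has a right
  adjoint. Then the monomorphisms and the $J$-fibrations are the
  cofibrations and fibrations of a model structure.
\end{Thm}

We call this the \emph{type-theoretic model structure} associated to
$J$. The hypotheses hold for $I\in\cSet$, since $(-)^I$ is precomposition
with $(-)\times[1]$. Our first objective is:

\begin{Thm}
  \label{thm:main}
  A map $f$ of $\cSet$ is a weak equivalence in the type-theoretic model
  structure associated to $I$ if and only if $Tf$ is a weak homotopy
  equivalence. The functor $T$ and its left adjoint are both left
  Quillen equivalences between this model structure and the
  Kan--Quillen model structure.
\end{Thm}

The proof uses very little about cubes, and we now isolate what it does
use. If $Q$ is a poset with a least element $\bot$, then for monotone
maps $g\colon Q'\to Q$ and $t\colon Q'\to[1]$ we define a monotone map
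$g\wedge t\colon Q'\to Q$ by
\begin{equation}
  \label{eq:wedge}
  (g\wedge t)(x)=
  \begin{cases}
    g(x) & \text{if } t(x)=1,\\
    \bot & \text{if } t(x)=0.
  \end{cases}
\end{equation}

\begin{Defn}
  \label{def:site}
  A \emph{conical site} is a small, not necessarily full, subcategory
  $\C$ of the category of finite posets such that:
  \begin{enumerate}[(i)]
  \item $\C$ contains the simplex category $\Delta$;
  \item each $Q\in\C$ has a least element, and the maps
    $\bot\colon[0]\to Q$ and $Q\to[0]$ lie in $\C$;
  \item if $g\colon Q'\to Q$ and $t\colon Q'\to[1]$ lie in $\C$, then so
    does $g\wedge t$.
  \end{enumerate}
\end{Defn}

\begin{Ex}
  \label{ex:dedekind}
  The posets $[1]^n$ and $[n]$, with all monotone maps, form a conical
  site. Since $[n]$ is a retract of $[1]^n$, presheaves on this site are
  the same as presheaves on $\square$. Under this identification $T$ is
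  restriction to $\Delta$, because both functors preserve colimits and
  they agree on cubes.
\end{Ex}

\begin{Ex}
  \label{ex:semilattice}
  The same objects, with the maps preserving binary meets, form a
  conical site whose presheaves are the cubical sets with one connection
  of~\cite{CS}. Another example is given by a skeleton of the category
  of all finite posets with a least element and all monotone maps.
\end{Ex}

From now on we fix a conical site $\C$ and a Grothendieck topos $\E$, and
consider the toposes $\cE=[\C^\op,\E]$ and $\sE=[\Delta^\op,\E]$. We
regard objects of $\E$ as \emph{constant} objects of $\cE$ or $\sE$, and
we regard presheaves of sets as objects of these categories by way of
the canonical functor $\Set\to\E$. We write $y$ for the Yoneda embedding
of $\C$. The \emph{interval} $I$ is $y[1]$ in $\cE$ and $\Delta^1$ in
$\sE$.

Restriction along $\Delta\subseteq\C$ is a functor $T\colon\cE\to\sE$
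which has both adjoints and preserves the interval. We write $L$ for its
left adjoint. As $\Delta$ is full in $\C$, the unit $1\Rightarrow TL$ is
invertible. The counit will be denoted by
$\varepsilon\colon LT\Rightarrow 1$.

\begin{Defn}
  An \emph{interval model structure} on $\cE$ or $\sE$ is a cofibrantly
  generated model structure in which the cofibrations are the
  monomorphisms and every projection $X\times I\to X$ is a weak
  equivalence. We order interval model structures by inclusion of their
  weak equivalences.
\end{Defn}

\begin{Thm}
  \label{thm:general}
  The assignments $\W\mapsto T^{-1}\W$ and $\W\mapsto L^{-1}\W$ on
  classes of weak equivalences are mutually inverse, order-preserving
  bijections between the interval model structures on $\sE$ and those on
  $\cE$. For corresponding model structures, both $T$ and $L$ are left
  Quillen equivalences.
\end{Thm}

By \emph{homotopy} we mean the equivalence relation on maps $X\to Y$
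generated by the maps $X\times I\to Y$, and \emph{homotopy equivalence}
is understood accordingly. In an interval model structure, homotopic maps
become equal in the homotopy category, so that homotopy equivalences are
weak equivalences. Note also that a map $X\to Y$ with the right lifting
property against monomorphisms is a homotopy equivalence. Indeed, lifting
against $\emptyset\to Y$ gives a section, and lifting against
$X\sqcup X\to X\times I$ gives the required homotopy.

\subsection{Saturated classes}

Our inductions will be organized by the following notion, which is
taken, with minor changes, from Cisinski~\cite{Cis06}.

\begin{Defn}
  A class $\G$ of objects in a Grothendieck topos, closed under
  isomorphism, is \emph{saturated} if:
  \begin{enumerate}[(i)]
  \item it contains the initial object;
  \item it contains the pushout of $B\leftarrow A\rightarrow C$ whenever
    $A,B,C\in\G$ and $A\to B$ is a monomorphism;
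  \item it is closed under colimits of continuous well-ordered chains of
    monomorphisms.
  \end{enumerate}
\end{Defn}

The union of two subobjects is their pushout over their intersection, so
a saturated class containing $B_1$, $B_2$ and $B_1\cap B_2$ also contains
$B_1\cup B_2$.

\begin{Lemma}
  \label{lem:sat}
  Let $F$ and $F'$ be functors from a Grothendieck topos to $\cE$ which
  preserve colimits and monomorphisms, and let
  $\alpha\colon F\Rightarrow F'$ be a natural transformation. For any
  interval model structure on $\cE$, the objects $X$ for which $\alpha_X$
  is a weak equivalence form a saturated class.
\end{Lemma}

\begin{proof}
  Every object of $\cE$ is cofibrant. Hence pushouts along
  monomorphisms, and colimits of continuous chains of monomorphisms,
  preserve objectwise weak equivalences; see~\cite[\S\S5.1--5.2]{Hov}.
\end{proof}

\begin{Rk}
  \label{rk:sheaf}
  We will repeatedly reduce to the case where $\E$ is a presheaf
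  category, as follows. Choose a left exact reflection
  $a\colon[\D^\op,\Set]\to\E$. Applied objectwise, $a$ preserves
  colimits, finite limits, constant objects and the interval, and it
  commutes with $L$. Every object or monomorphism of $\cE$ or $\sE$ is,
  up to isomorphism, the image of one under $a$. The inverse image under
  $a$ of a saturated class is saturated.
\end{Rk}

\begin{Lemma}
  \label{lem:skeleta}
  A saturated class $\G$ in $\sE$ which contains $A\times\Delta^n$ for
  all $A\in\E$ and $n\geqslant0$ contains every object.
\end{Lemma}

\begin{proof}
  We may suppose that $\E$ is a presheaf category. By induction on the
  dimension and on the number of cells, $\G$ contains $A\times K$ for each
  finite simplicial set $K$. Given $X\in\sE$, let $D_n\subseteq X_n$ be
  the subobject of degenerate simplices. Then $\mathrm{sk}_nX$ is the
  pushout of
  \[
    X_n\times\Delta^n\longleftarrow
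    (X_n\times\partial\Delta^n)\cup(D_n\times\Delta^n)
    \longrightarrow\mathrm{sk}_{n-1}X,
  \]
  as may be checked at each object of $\D$. The left map is a
  monomorphism, and the middle term is a union of two members of $\G$
  with intersection $D_n\times\partial\Delta^n\in\G$. So each skeleton
  lies in $\G$, and hence so does $X$.
\end{proof}

\subsection{Extending simplicial objects}

For a finite poset $P$, let $NP$ be the presheaf on $\C$ whose elements
at $Q$ are \emph{all} the monotone maps $Q\to P$. Thus
$yQ\subseteq NQ$ for $Q\in\C$. The next lemma is known for Dedekind
cubical sets~\cite{Sat18,SW}; we include a proof in the generality that
we need.

\begin{Lemma}
  \label{lem:L}
  The functor $L\colon\sE\to\cE$ preserves monomorphisms. For any
  interval model structure on $\cE$, it sends each projection
  $X\times\Delta^1\to X$, and each homotopy equivalence, to a weak
  equivalence.
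\end{Lemma}

\begin{proof}
  Suppose first that $\E=\Set$. Each non-empty chain $S$ in a finite
  poset $P$ is isomorphic to a unique $[n]$, and so determines a subobject
  $yS\subseteq NP$; we put $y\emptyset=\emptyset$. Every non-empty subset
  of $S$ is a retract of $S$ in $\Delta$, and it follows that
  $yS\cap yS'=y(S\cap S')$.

  We claim that, for each simplicial subset $K$ of the simplicial nerve
  of $P$, the canonical map $LK\to NP$ is a monomorphism, whose image is
  the union of the $yS$ for $S$ a non-degenerate simplex of $K$. We argue
  by induction on the number of such simplices. If $S$ is a maximal one,
  then $K=K'\sqcup_{\partial\Delta^S}\Delta^S$, and the claim holds for
  $K'$ and $\partial\Delta^S$. The formula for intersections gives
  $LK'\cap yS=L\partial\Delta^S$, and so the pushout $LK$ is the union
  $LK'\cup yS$, as claimed.

  In particular, $L\partial\Delta^n\to L\Delta^n$ is a monomorphism. Since
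  $L$ preserves colimits, it preserves all monomorphisms of simplicial
  sets. The same follows objectwise when $\E$ is a presheaf category, and
  then in general by Remark~\ref{rk:sheaf}.

  Now let $K$ be the whole simplicial nerve of a finite poset with a least
  element. If $f\in yS$, then $f\wedge t\in y(S\cup\{\bot\})$ by
  Definition~\ref{def:site}(iii). So $(f,t)\mapsto f\wedge t$ is a
  homotopy $LK\times I\to LK$ from a constant map to the identity.
  Consequently $L(A\times K)=A\times LK\to A$ is a homotopy equivalence
  for every $A\in\E$. Taking the poset to be $[n]\times[1]$ and then
  $[n]$, we find that
  \begin{equation}
    \label{eq:proj}
    L(X\times\Delta^1)\longrightarrow LX
  \end{equation}
  is a weak equivalence when $X=A\times\Delta^n$. By Lemmas~\ref{lem:sat}
  and~\ref{lem:skeleta}, it is a weak equivalence for all $X$.

  Finally, the two endpoint inclusions are sections of~\eqref{eq:proj},
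  and so agree in the homotopy category of $\cE$. Hence $L$ sends
  homotopic maps to maps which agree there, and so sends homotopy
  equivalences to weak equivalences.
\end{proof}

\section{Decomposing cubical objects}
\label{sec:decompose}

This section contains the main argument. It makes no mention of model
structures.

\begin{Thm}
  \label{thm:decompose}
  Let $\G$ be a saturated class in $\cE$ which contains every object that
  is homotopy equivalent to a constant one. Then $\G$ contains every
  object of $\cE$.
\end{Thm}

By Remark~\ref{rk:sheaf} it suffices to prove this when
$\E=[\D^\op,\Set]$, and we assume this for the rest of the section.
Objects of $\cE$ are then presheaves on $\D\times\C$. If $z$ is an element
of such a presheaf at $(d,Q)$, and $g\colon Q'\to Q$ lies in $\C$, then we
write $z\cdot g$ for the restriction of $z$ to $(d,Q')$.

\subsection{Rooted elements}

Fix $A\in\E$, a finite poset $P$, and a minimal element $p\in P$, and put
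$P'=P\setminus\{p\}$. An element of $A\times NP$ at $(d,Q)$ is a pair
$(a,f)$, where $a\in A(d)$ and $f\colon Q\to P$ is monotone.

\begin{Defn}
  An element $(a,f)$ is \emph{rooted} if $f(\bot)=p$. For a subobject
  $Z\subseteq A\times NP$, we write
  \[
    Z^+=\{\,z\cdot g : z\in Z\text{ rooted},\ g\text{ in }\C\,\}
    \qquad\text{and}\qquad
    Z^-=Z\cap(A\times NP').
  \]
\end{Defn}

Restriction along a map of $\D$ preserves rootedness, so that $Z^+$, like
$Z^-$, is a subobject of $Z$. If $f$ takes the value $p$ anywhere, then
$f(\bot)\leqslant p$, and so $f(\bot)=p$ by minimality. Therefore:
\begin{equation}
  \label{eq:dichotomy}
  \text{every element of $Z$ is rooted or lies in $Z^-$.}
\end{equation}

Let $U=\{x\in P: x\geqslant p\}$. This poset has least element $p$, and so
the formula~\eqref{eq:wedge} defines a map of presheaves
\[
  H\colon(A\times NU)\times I\to A\times NU,\qquad
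  H((a,f),t)=(a,f\wedge t).
\]
Clearly $Z^+\subseteq A\times NU$. If $f(\bot)=p$, then
$(fg)\wedge t=f\circ(g\wedge t)$, since both sides send $x$ to $fg(x)$
when $t(x)=1$ and to $p$ otherwise. As $g\wedge t$ lies in $\C$ whenever
$g$ and $t$ do, we obtain the identity on which the proof turns:
\begin{equation}
  \label{eq:key}
  H(z\cdot g,\,t)=z\cdot(g\wedge t)\qquad\text{for every rooted $z$.}
\end{equation}

Now suppose given a subobject $Z\subseteq A\times NP$ and a map
$q\colon Z\to X$. Let $\approx$ be the objectwise equivalence relation on
$Z^+$ generated by the pairs
\begin{equation}
  \label{eq:pairs}
  (z\cdot g,\ z'\cdot g),\qquad
  \text{where $z,z'\in Z$ are rooted and $q(z)=q(z')$.}
\end{equation}
This collection of pairs is closed under restriction in both $\D$ and
$\C$. So $K=Z^+/{\approx}$ is a presheaf, and the restriction of $q$ to
$Z^+$ factors through a map $\bar q\colon K\to X$.

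\begin{Lemma}
  \label{lem:contract}
  For each subobject $Y\subseteq Z$, the image $K_Y$ of $Y^+$ in $K$ is
  homotopy equivalent to a constant object. In particular, this is so for
  $K=K_Z$.
\end{Lemma}

\begin{proof}
  By~\eqref{eq:key}, $H$ restricts to maps $Z^+\times I\to Z^+$ and
  $Y^+\times I\to Y^+$. By the same identity, $H(-,t)$ sends a
  pair~\eqref{eq:pairs} to the pair
  $(z\cdot(g\wedge t),\,z'\cdot(g\wedge t))$, which is of the same form. So
  $H$ descends to a homotopy $K\times I\to K$, and this restricts to
  $K_Y\times I\to K_Y$.

  At the endpoint $1$ this homotopy is the identity. At the endpoint $0$
  it is the idempotent $e$ which sends the class of $(a,f)$ to that of
  $(a,c_p)$, where $c_p$ is the constant map at $p$. So $K_Y$ is homotopy
  equivalent to the image $M$ of $e$.

  It remains to see that $M$ is constant, that is, that restriction along
  $Q\to[0]$ is a bijection $M(d,[0])\to M(d,Q)$. It is injective because
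  $Q\to[0]$ has the section $\bot$ in $\C$. It is surjective because
  $(a,c_p)$ is fixed by restriction along the composite $Q\to[0]\to Q$.
\end{proof}

\subsection{Induction on rank}

\begin{Defn}
  An object of $\cE$ has \emph{rank at most $n$} if it is a quotient of a
  subobject of $A\times NP$, for some $A\in\E$ and some poset $P$ with at
  most $n$ elements.
\end{Defn}

This property passes to quotients and, by taking inverse images, to
subobjects.

\begin{Prop}
  \label{prop:rank}
  A class $\G$ as in Theorem~\ref{thm:decompose} contains every object of
  finite rank.
\end{Prop}

\begin{proof}
  The objects of $\C$ are non-empty, so an object of rank at most $0$ is
  initial and lies in $\G$. Suppose that $\G$ contains all objects of rank
  at most $n-1$. Let $q\colon Z\to X$ be an epimorphism, where
  $Z\subseteq A\times NP$ and $P$ has $n$ elements. Choose a minimal element
  $p\in P$, and form $Z^+$, $Z^-$ and $\bar q\colon K\to X$ as above. Put
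  $X^-=q(Z^-)$ and $B=\bar q^{-1}(X^-)$, so that we have a square
  \begin{equation}
    \label{eq:square}
    \begin{tikzcd}
      B \ar[r] \ar[d,hook] & X^- \ar[d,hook]\\
      K \ar[r,"\bar q"'] & X\rlap{ .}
    \end{tikzcd}
  \end{equation}

  We first show that this is a pushout. For this it suffices that, at each
  object of $\D\times\C$, every element $x$ of $X$ not in $X^-$ has exactly
  one preimage in $K$. Now $x$ has some preimage in $Z$, and none of its
  preimages lies in $Z^-$. By~\eqref{eq:dichotomy} they are all rooted. So
  they all lie in $Z^+$, and any two of them form a pair~\eqref{eq:pairs}
  with $g$ the identity. They therefore constitute a single element of $K$.

  Next we show that $X^-$, $K$ and $B$ lie in $\G$. The object $X^-$ has rank
  at most $n-1$, and $K\in\G$ by Lemma~\ref{lem:contract}. As for $B$, it is
  the image in $K$ of $Y\cap Z^+$, where $Y=q^{-1}(X^-)$. We have
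  \[
    Y\cap Z^+=Y^+\cup(Z^-\cap Z^+).
  \]
  Indeed, the right side is contained in the left since $Z^-\subseteq Y$.
  Conversely, by~\eqref{eq:dichotomy} an element of the left side either is
  rooted, and so lies in $Y^+$, or else lies in $Z^-$. It follows that
  $B=K_Y\cup B'$, where $B'$ is the image of $Z^-\cap Z^+$ in $K$. Here
  $K_Y\in\G$ by Lemma~\ref{lem:contract}, while $B'$ and its subobject
  $K_Y\cap B'$ have rank at most $n-1$, and so lie in $\G$. Hence $B\in\G$.

  Thus~\eqref{eq:square} exhibits $X$ as a pushout of members of $\G$ along a
  monomorphism, and so $X\in\G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decompose}]
  Let $(x_\alpha)_{\alpha<\lambda}$ enumerate the elements of $X$. Write
  $\langle x_\alpha\rangle$ for the subobject generated by $x_\alpha$, and
  put $X_\beta=\bigcup_{\alpha<\beta}\langle x_\alpha\rangle$ for
  $\beta\leqslant\lambda$. If $x_\alpha$ is an element at $(d,Q)$, then
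  $\langle x_\alpha\rangle$ is a quotient of
  $\D(-,d)\times yQ\subseteq\D(-,d)\times NQ$, and so has finite rank. So
  too does its subobject $X_\alpha\cap\langle x_\alpha\rangle$. Both lie in
  $\G$ by Proposition~\ref{prop:rank}. Hence $X_\alpha\in\G$ implies
  $X_{\alpha+1}=X_\alpha\cup\langle x_\alpha\rangle\in\G$. Since the
  $X_\beta$ form a continuous chain of monomorphisms starting from
  $\emptyset$, transfinite induction gives $X=X_\lambda\in\G$.
\end{proof}

\begin{Rk}
  The argument uses a connection in~\eqref{eq:key}, and it uses the
  monotonicity of the maps of $\C$ in~\eqref{eq:dichotomy}. The first is
  missing for cartesian cubes, and the second fails in the presence of a
  reversal. This accords with the counterexamples recalled in the
  introduction.
\end{Rk}

\section{Identifying the lifted model structures}
\label{sec:identify}

\subsection{Lifting along triangulation}

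We return to an arbitrary Grothendieck topos $\E$. The following is the
statement to which the problem for Dedekind cubical sets was reduced
in~\cite{SW}.

\begin{Prop}
  \label{prop:counit}
  In any interval model structure on $\cE$, the counit
  $\varepsilon_X\colon LTX\to X$ is a weak equivalence for every $X$.
\end{Prop}

\begin{proof}
  The functor $LT$ preserves colimits and, by Lemma~\ref{lem:L},
  monomorphisms. So by Lemma~\ref{lem:sat}, the class $\G$ of those $X$ for
  which $\varepsilon_X$ is a weak equivalence is saturated. It contains the
  constant objects: these are of the form $A\times y[0]=L(A\times\Delta^0)$,
  so that $\varepsilon$ is invertible at them.

  Since $T$ preserves products and the interval, it preserves homotopy
  equivalences. By Lemma~\ref{lem:L}, $LT$ therefore sends homotopy
  equivalences to weak equivalences, and so $\G$ is closed under homotopy
  equivalence by naturality of $\varepsilon$. Now apply
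  Theorem~\ref{thm:decompose}.
\end{proof}

We shall use the lifting theorem in the following form. Let
$V\colon\mathsf K\to\mathsf M$ be a left adjoint from a locally presentable
category to a combinatorial model category. Suppose that $V$ sends to a weak
equivalence each map which has the right lifting property against the
inverse image of the cofibrations. Then the left-lifted model structure on
$\mathsf K$ exists~\cite[Corollary~2.7]{GKR}, and it is cofibrantly
generated~\cite[Theorem~2.23]{BHKKRS}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Let $\W$ be the class of weak equivalences of an interval model structure
  on $\sE$. Since $T$ need not reflect monomorphisms, we lift along
  \[
    (T,1)\colon\cE\longrightarrow\sE\times\cE.
  \]
  Here the second factor carries the model structure in which the
  cofibrations are the monomorphisms and all maps are weak equivalences.
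  This is combinatorial, because the monomorphisms of a Grothendieck topos
  are generated by a set~\cite{Cis02}. The lifted cofibrations are then the
  monomorphisms, and the lifted weak equivalences are $T^{-1}\W$. A map with
  the right lifting property against monomorphisms is a homotopy
  equivalence, and so is its image under $T$; thus the acyclicity condition
  holds. The resulting model structure is an interval model structure since
  $T(X\times I)=TX\times\Delta^1$.

  In the other direction, let $\W'$ be the class of weak equivalences of an
  interval model structure on $\cE$. The functor $L$ preserves
  monomorphisms, and it reflects them because $TL\cong1$. By
  Lemma~\ref{lem:L}, the acyclicity condition holds for $L$, and the model
  structure left-lifted along $L$ is an interval model structure. Its weak
  equivalences are $L^{-1}\W'$.

  Both assignments preserve inclusions. We have $L^{-1}T^{-1}\W=\W$ since
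  $TL\cong1$, and $T^{-1}L^{-1}\W'=\W'$ by Proposition~\ref{prop:counit}.
  Finally, for corresponding model structures, the left adjoints $T$ and $L$
  preserve cofibrations and weak equivalences. The unit and counit show that
  they induce inverse equivalences of homotopy categories, and so both are
  left Quillen equivalences.
\end{proof}

\begin{Rk}
  The theorem allows generators to be transported. If $\W$ is the least
  interval model structure on $\sE$ in which a given class $S$ of maps are
  weak equivalences, then $T^{-1}\W$ is the least one on $\cE$ in which the
  maps of $LS$ are weak equivalences.
\end{Rk}

\subsection{The type-theoretic model structure}

To deduce Theorem~\ref{thm:main}, we need only check that the two model
structures involved are least in their respective orders. Both checks are
standard. They rest on the observation that, for two model structures with
the same cofibrations, an inclusion of acyclic cofibrations implies an
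inclusion of weak equivalences.

\begin{Lemma}
  \label{lem:leastbox}
  The type-theoretic model structure associated to $J$ is cofibrantly
  generated. It is the least model structure whose cofibrations are the
  monomorphisms and in which every projection $X\times J\to X$ is a weak
  equivalence.
\end{Lemma}

\begin{proof}
  A map is a $J$-fibration as soon as it lifts against the open boxes on a
  generating set of monomorphisms; this gives cofibrant generation. The open
  box on $\emptyset\subseteq X$ is a section of $X\times J\to X$, so this
  projection is a weak equivalence.

  Conversely, take any model structure with the stated properties, and let
  $A\subseteq B$. The map $B\to(B\times\delta_k)\cup(A\times J)$ is a pushout
  of the acyclic cofibration $A\to A\times J$, and its composite with the
  open box is the weak equivalence $B\to B\times J$. So all open boxes are
  acyclic cofibrations. Hence all fibrations are $J$-fibrations, and all
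  type-theoretic acyclic cofibrations are acyclic cofibrations.
\end{proof}

It costs nothing to allow a group action on the simplicial side. For a
discrete group $G$, the category of simplicial $G$-sets has a
\emph{fixed-point model structure}, whose weak equivalences are the maps
inducing weak homotopy equivalences on the fixed points of every subgroup.
Its cofibrations are the monomorphisms, and its acyclic cofibrations are
generated by the maps $O\times\Lambda^n_k\to O\times\Delta^n$ for $O$ a
transitive $G$-set; see~\cite{Ste}. For $G=1$ it is the Kan--Quillen model
structure.

\begin{Lemma}
  \label{lem:leastkan}
  The fixed-point model structure is the least interval model structure on
  simplicial $G$-sets.
\end{Lemma}

\begin{proof}
  It is clearly an interval model structure. The inequalities
  $j\geqslant\min(j,k)\leqslant k$ give two homotopies which together connect
  the identity of $\Delta^n$ to the constant map at $k$, and both homotopies
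  preserve $\Lambda^n_k$. So each generating acyclic cofibration is a homotopy
  equivalence, and is therefore an acyclic cofibration in every interval
  model structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\E=\Set$, and let $\C$ be the site of Example~\ref{ex:dedekind}. By
  Lemmas~\ref{lem:leastbox} and~\ref{lem:leastkan}, the type-theoretic and
  Kan--Quillen model structures are the least interval model structures on
  $\cSet$ and $\sSet$. They therefore correspond under the order isomorphism
  of Theorem~\ref{thm:general}.
\end{proof}

Read in the other direction, the theorem describes the lifted fibrations: a
map of $\cSet$ lifts against every monomorphism whose triangulation is a weak
homotopy equivalence if and only if it lifts against the open boxes. Applied
to Example~\ref{ex:semilattice}, the same reasoning shows that the least
interval model structure on cubical sets with one connection presents spaces,
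which recovers the comparison made in~\cite{CS}.

\subsection{Reversals and group actions}

The interval of~\cite{CCHM} is a De Morgan algebra: it has a reversal as well
as two connections. The object $I\in\cSet$ has no reversal, but its square
does. Put $J=I\times I$, with $\delta_0=(0,1)$ and $\delta_1=(1,0)$, and define
\begin{gather*}
  (a,b)\wedge(a',b')=(a\wedge a',\,b\vee b'),\qquad
  (a,b)\vee(a',b')=(a\vee a',\,b\wedge b'),\\
  \neg(a,b)=(b,a).
\end{gather*}
This makes $J$ an internal De Morgan algebra which satisfies the hypotheses of
Theorem~\ref{thm:sattler}. The use of this ``twist construction'' to model
reversals is due to Cavallo and Sattler~\cite{CS26}.

\begin{Cor}
  \label{cor:demorgan}
  The type-theoretic model structure on $\cSet$ associated to the De Morgan
  algebra $J$ is equal to the one associated to $I$. It is therefore Quillen
  equivalent to the Kan--Quillen model structure.
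\end{Cor}

\begin{proof}
  The projection $X\times I\to X$ is a retract of $X\times J\to X$, while the
  latter is a composite of two projections of the former kind. So the two
  model structures are characterized by the same property in
  Lemma~\ref{lem:leastbox}.
\end{proof}

The constructions of~\cite{OP,LOPS}, applied to $J$ with all monomorphisms as
cofibrations, interpret cubical type theory with connections and reversals,
taking the types to be $J$-fibrations. By the corollary, the homotopy theory of
this interpretation is the classical one. The known counterexamples for De
Morgan cubical sets thus reflect the choice of site, and not the operations on
the interval.

Finally, Theorem~\ref{thm:sattler} also applies to the interval $I$ in the
category of Dedekind cubical sets with an action of a discrete group $G$. The
resulting homotopy theory is genuine equivariant homotopy theory.

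\begin{Cor}
  A map of Dedekind cubical $G$-sets is a type-theoretic weak equivalence if
  and only if its triangulation induces a weak homotopy equivalence on the
  fixed points of every subgroup of $G$. Triangulation is a left Quillen
  equivalence to the fixed-point model structure.
\end{Cor}

\begin{proof}
  Repeat the proof of Theorem~\ref{thm:main}, with $\E$ the topos of $G$-sets.
\end{proof}

\end{document}
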